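\documentclass[amsmath,amssymb,aps,secnumarabic,nofootinbib]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\epsilon}
\newcommand{\injects}{\hookrightarrow}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{The finite-size capacity of hybrid quantum memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuperberg showed that $N$ copies of a hybrid quantum memory $\cA$ embed in $RN+o(N)$ copies of a memory $\cB$, where the optimal rate $R$ is determined by the $p$-norms of their shapes. We prove that the least number of copies is $RN+\kappa\log N+O(1)$. The coefficient $\kappa$ is explicit, and it vanishes unless all blocks of $\cA$ have the same size. The same formula holds if any fixed error less than $1$ is allowed, so there is never a term of order $\sqrt N$. For exact embeddings we also find the constant term, apart from lattice cases and degenerate endpoints. It can involve a ratio of thermal variances or the Riemann zeta function. Finally, we sharpen the H\"older inequality for the fidelity of storing one memory in another, and we show that the new inequality is tight up to a polynomial factor for all tensor powers. This gives the exact strong converse exponent for emulating one idempotent channel by another.
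\end{abstract}
\maketitle

\section{Introduction}
\label{s:intro}

A memory that is partly classical and partly quantum has an algebra of observables
$$\cA\cong\bigoplus_k\cM_{\lambda_k},$$
where $\cM_n$ is the algebra of $n\times n$ matrices. It holds a classical label $k$ together with a quantum system whose dimension $\lambda_k$ depends on the label. The list $\lambda_1\ge\lambda_2\ge\cdots$ of block sizes is the \emph{shape} of $\cA$. Throughout, $\cB$ is a second memory, with shape $\mu$. We write $\cA^N$ for $\cA^{\otimes N}$, and $\cA\injects\cB$ if there is an injective $*$-homomorphism, not necessarily unital. We assume that $\cA\ne\C$ and that $\mu_1\ge2$. (A classical $\cB$ can hold only a classical $\cA$, and then the problem is a matter of counting.)

Let $m(N)$ be the least $m$ such that $\cA^N\injects\cB^m$. Kuperberg's bulk embedding theorem \cite[Thm.~1.1]{K} is equivalent to the estimate
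$$m(N)=RN+o(N),\qquad R=\max_{p\in[1,\infty]}\frac{\log\|\lambda\|_p}{\log\|\mu\|_p}.$$
The bound $m(N)\ge RN$ holds because $p$-norms multiply under tensor products and cannot decrease under embeddings. The theorem thus fixes the exchange rate between two memories, but it does not say how many spare copies are needed.

One can also tolerate errors. Let $F(\cA,\cB)$ be the best worst-case fidelity with which $\cA$ can be stored in $\cB$, as defined in Section~\ref{s:memory}. Let $m_\eps(N)$ be the least $m$ with $F(\cA^N,\cB^m)\ge1-\eps$. Delsol, Fawzi, Gao, and Rahaman \cite{DFGR} proved that
\begin{equation}\label{e:old}
F(\cA,\cB)\le\min_{p\in[1,\infty]}\frac{\|\mu\|_p}{\|\lambda\|_p}.
\end{equation}
It follows that $RN-O(1)\le m_\eps(N)\le RN+o(N)$ for $0<\eps<1$. To our knowledge these are the best previous bounds.

To close the gap, define
$$a(p)=\log\sum_k\lambda_k^p,\qquad b(p)=\log\sum_j\mu_j^p,$$
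with natural logarithms. Let $P\subseteq[1,\infty]$ be the set of $p$ at which the maximum $R$ is attained. A memory is \emph{rectangular} if all of its blocks have the same size. We call $(\cA,\cB)$ a \emph{corner pair} if $\cA$ is rectangular, $\cB$ is not, and $P$ contains a point $p_*$ with $1<p_*<\infty$. In that case $P=\{p_*\}$. The name refers to Kuperberg's capacity regions: the corner of the region of $\cA$ touches the curved boundary of the dilated region of $\cB$. Our first main result is the following.

\begin{theorem}\label{th:main}
Let $\kappa=1/(2b(p_*))$ for a corner pair, and let $\kappa=0$ for every other pair. Then
$$m(N)=RN+\kappa\log N+O(1),$$
and for each fixed $0<\eps<1$,
$$m_\eps(N)=RN+\kappa\log N+O(1).$$
\end{theorem}

In particular, suppose that $\|\lambda\|_p\le\|\mu\|_p$ for all $p$ and that $\cA$ has two different block sizes. Then there is a single $K$ such that $\cA^N\injects\cB^{N+K}$ for every $N$. For any pair of memories, accepting a $99\%$ error saves only a bounded number of copies.

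For an example with $\kappa>0$, let $\cA$ consist of a qubit and three bits, so that it has eight blocks of size $2$. Let $\cB$ have one block of size $4$ and sixteen of size $1$. Then $8\cdot2^p\le4^p+16$, with equality only at $p=2$. Thus $R=1$, $b(p_*)=\log32$, and
\begin{equation}\label{e:example}
m(N)=N+\tfrac1{10}\log_2N+O(1).
\end{equation}

Our second result identifies the bounded term. Call a memory \emph{non-lattice} if the ratios of its block sizes are not all integer powers of a single number. The shape $(3,2,1)$ is an example. Let $\nu_\cA$ and $\nu_\cB$ be the numbers of blocks of maximal size in $\cA$ and $\cB$.

\begin{theorem}\label{th:const}
In each of the following cases,
$$m(N)=\lceil RN+\kappa\log N+\gamma+o(1)\rceil.$$
\begin{enumerate}
\item[(a)] $P=\{1\}$ and $Rb'(1)>a'(1)$. Here $\gamma=0$.
\item[(b)] $P=\{\infty\}$ and $\nu_\cB^R>\nu_\cA$. Here $\gamma=0$, and in fact $m(N)=\lceil RN\rceil$ for all large $N$.
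\item[(c)] $P\subset(1,\infty)$ and both memories are non-lattice. Here
$$\gamma=\max_{p\in P}\frac1{2b(p)}\log\frac{Rb''(p)}{a''(p)}.$$
\item[(d)] $(\cA,\cB)$ is a corner pair and $\cB$ is non-lattice. Here, with $\zeta$ the Riemann zeta function,
$$\gamma=\frac1{b(p_*)}\log\frac{p_*\sqrt{2\pi Rb''(p_*)}}{\zeta(p_*)}.$$
\end{enumerate}
\end{theorem}

The formula gives the integer $m(N)$ exactly, unless $RN+\kappa\log N+\gamma$ is within $o(1)$ of an integer. The side conditions in (a) and (b) exclude only equality, since the weak inequalities are automatic.

To illustrate (c), tensor both memories in \eqref{e:example} with a memory of shape $(3,2,1)$. We still have $R=1$ and $P=\{2\}$. Now $b(2)=\log448$ and $b''(2)=a''(2)+(\log2)^2$, where $a''(2)\ge\frac9{196}(\log3)^2$. Hence $0<\gamma<1$, and $m(N)=N+1$ for all large $N$. The unbounded overhead has dropped to exactly one copy.

Our third result describes what happens when there is too little memory. With $\frac1p+\frac1q=1$, define
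$$\Psi(\cA,\cB)=\min_{p\in[1,\infty]}\left(\frac{\|\mu\|_p}{\|\lambda\|_p}\right)^{\min(p,q)}.$$

\begin{theorem}\label{th:fid}
Any two memories satisfy $F(\cA,\cB)\le\Psi(\cA,\cB)$. Conversely, there is a constant $C$, depending on $\cA$ and $\cB$, such that for all $N,m\ge1$,
$$F(\cA^N,\cB^m)\ge(N+m)^{-C}\min\{1,\Psi(\cA^N,\cB^m)\}.$$
Consequently, for $0<r<R$,
$$\lim_{N\to\infty}-\frac1N\log F(\cA^N,\cB^{\lfloor rN\rfloor})
=\max_{p\in[1,\infty]}\min(p,q)\bigl(\log\|\lambda\|_p-r\log\|\mu\|_p\bigr).$$
\end{theorem}

The exponent $\min(p,q)$ exceeds $1$ for $1<p<\infty$. So the inequality strictly improves \eqref{e:old} whenever the minimum there is less than $1$ and is attained at such a $p$. At $p=2$ it bounds the fidelity by $\dim\cB/\dim\cA$, a bound that appears in \cite{DFGR} even with shared entanglement. Kuperberg noted the special case of two full matrix algebras \cite[Sec.~4.2]{K}.

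The overall strategy for embeddings, greedy bin packing combined with large deviations, is Kuperberg's. Related large-deviation arguments govern many-copy majorization \cite{AN,Jensen} and the comparison of statistical experiments \cite{MPST}, and Fritz \cite{Fritz} gives a general algebraic theory. Those results determine rates, or give exact conversion under strict inequalities. Here we work at the optimal rate, where at least one norm inequality is an equality. This requires estimates that are accurate to a constant factor, uniformly for $1\le p<\infty$.

\section{Memory}
\label{s:memory}

We regard a state of $\cA$ as a block-diagonal density matrix, and a quantum operation as a completely positive, trace-preserving map on such matrices. A \emph{code} consists of an encoding $\cE$ from $\cA$ to $\cB$ and a decoding $\cD$ from $\cB$ to $\cA$. Its fidelity is
$$1-\sup_{\cC,\sigma}\tfrac12\bigl\|(\id\otimes\cD\cE)(\sigma)-\sigma\bigr\|_1,$$
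where $\cC$ is an auxiliary memory and $\sigma$ is a state of $\cC\otimes\cA$. This is the complete fidelity of \cite{K}, minimized over input states. The supremum of the fidelity over all codes is $F(\cA,\cB)$. An embedding yields a code with fidelity $1$, so $m_\eps(N)\le m(N)$.

Every idempotent channel is exactly interconvertible with the block pinching of some shape, and $1-F(\cA,\cB)$ is the least normalized diamond-norm error in emulating an idempotent channel of shape $\lambda$ by one of shape $\mu$ \cite{DFGR}. Our theorems therefore apply to that problem too.

A probability distribution $Q$ on the blocks of $\cB$ has a classical and a quantum entropy,
$$H(Q)=-\sum_jQ_j\log Q_j,\qquad S(Q)=\sum_jQ_j\log\mu_j.$$
The Gibbs variational principle, as in \cite[Thm.~1.2]{K}, says that
\begin{equation}\label{e:gibbs}
\max_Q\bigl(S(Q)+H(Q)/p\bigr)=\log\|\mu\|_p\qquad(1\le p\le\infty).
\end{equation}
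For finite $p$ the maximizer is the \emph{thermal distribution} $Q_j=\mu_j^pe^{-b(p)}$. Under it, $\log\mu_j$ has mean $b'(p)$ and variance $b''(p)$, and $H(Q)=b(p)-pb'(p)$. If $\cB$ is not rectangular, then $b''>0$ and $b'$ increases to $\log\mu_1$. If it is rectangular, then $b'$ is the constant $\log\mu_1$. The same remarks apply to $\cA$.

We will often use the gap function
$$g(p)=Rb(p)-a(p)\ge0\qquad(1\le p<\infty).$$
Its zeros are the finite points of $P$. We also have $\log\lambda_1\le R\log\mu_1$, with equality exactly when $\infty\in P$. If $\cA$ is rectangular and $\cB$ is not, then $g$ is strictly convex, which is why $P=\{p_*\}$ for a corner pair.

Below, $c$ and $C$ denote positive constants that may change from line to line. They never depend on $N$, $m$, or a variable $p$.

\section{Embeddings}
\label{s:embed}

\subsection{Bin packing}

We have $\cA\injects\cB$ if and only if the blocks of $\cA$, viewed as items of length $\lambda_k$, can be packed into bins of length $\mu_j$ \cite[Sec.~3.1]{K}. Write
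$$U_\cA(x)=\#\{k:\lambda_k\ge x\},\qquad V_\cA(x)=\sum_{\lambda_k\ge x}\lambda_k$$
for the number and the volume of the blocks of size at least $x$. Chernoff's bound takes the form
\begin{equation}\label{e:chernoff}
xU_{\cA^N}(x)\le V_{\cA^N}(x)\le e^{Na(p)}x^{1-p}\qquad(p\ge1).
\end{equation}
The next lemma slightly refines \cite[Lemma~3.1]{K}.

\begin{lemma}\label{l:pack}
If $\cA\injects\cB$, then $V_\cA\le V_\cB$. Conversely, $\cA\injects\cB$ if every block size $x$ of $\cA$ satisfies
\begin{equation}\label{e:greedy}
V_\cA(x)\le\sum_{\mu_j\ge x}\max(x,\mu_j-x).
\end{equation}
Condition \eqref{e:greedy} holds at any $x$ where $2V_\cA(x)\le V_\cB(x)$.
\end{lemma}

\begin{proof}
Items of size at least $x$ can go only into bins of size at least $x$, which proves the first claim. For the second, place the items in decreasing order wherever they fit. Suppose that an item of size $x$ fits nowhere. Then each bin with $\mu_j\ge x$ holds more than $\mu_j-x$. It is thus non-empty, so it also holds at least $x$. But the items already placed have volume less than $V_\cA(x)$, contrary to \eqref{e:greedy}. Finally, $\max(x,\mu_j-x)\ge\mu_j/2$.
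\end{proof}

\subsection{Large deviations}

We need estimates at three levels of precision. The coarsest is the method of types \cite{CK}.

\begin{lemma}\label{l:types}
There are constants $K_0$ and $C$ such that, for every $m\ge1$ and every $Q$, the memory $\cB^m$ has $d'$ blocks of a common size $\ell'$, where
$$e^{mS(Q)}\le\ell'\le K_0e^{mS(Q)},\qquad d'\ge(m+1)^{-C}e^{mH(Q)}.$$
\end{lemma}

\begin{proof}
Let $\cB$ have $n$ blocks. Round $mQ_j$ down for $j\ge2$ and give the remainder to $j=1$. This produces a type $Q'$. The blocks of $\cB^m$ of that type have size $e^{mS(Q')}$, and there are at least $(m+1)^{-n}e^{mH(Q')}$ of them. Rounding increases $mS$ by an amount between $0$ and $n\log\mu_1$, and it changes $mH$ by $O(\log(m+1))$, uniformly in $Q$.
\end{proof}

For $1\le x<\mu_1^m$, define $p(x)=1$ if $\log x\le mb'(1)$, and otherwise define $p(x)$ by $mb'(p(x))=\log x$. Applying Lemma~\ref{l:types} to the thermal distribution at $p=p(x)$ gives
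\begin{equation}\label{e:coarse}
V_{\cB^m}(x)\ge(m+1)^{-C}e^{mb(p)}x^{1-p}.
\end{equation}
This bound uses only bins of size at most $K_0\max(x,e^{mb'(1)})$.

The next estimates are accurate to a constant factor. Applying the Berry--Esseen theorem after tilting is a standard device; compare \cite[Lemma~47]{PPV}. What matters here is that the constants are uniform as $p\to1$ and as $p\to\infty$. Put
$$D=\log\max(\lambda_1,\mu_1),\qquad L=100D,\qquad w=L+\frac1{p-1},$$
and
$$\omega_\cA=\min\Bigl(1,\frac w{\sqrt{Na''(p)}}\Bigr),\qquad
\omega_\cB=\min\Bigl(1,\frac w{\sqrt{mb''(p)}}\Bigr).$$
Each $\omega$ is taken to be $1$ if $p=1$ or if its variance vanishes.

\begin{lemma}\label{l:tail}
For all $p\ge1$ and all real $u$,
\begin{equation}\label{e:upper}
V_{\cA^N}(e^u)\le2\omega_\cA\,e^{Na(p)-(p-1)u},
\end{equation}
and likewise for $\cB^m$. If $u=mb'(p)+L$, then
\begin{equation}\label{e:lower}
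V_{\cB^m}(e^{u-2L})\ge\tfrac1{14}\,\omega_\cB\,e^{mb(p)-(p-1)u}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Z$ be a sum of i.i.d.\ variables with values in $[0,D]$, and let $\sigma^2$ be its variance. The third absolute central moment of a summand is at most $D$ times its variance. If $\sigma>0$, the Berry--Esseen theorem, whose constant is less than $1$ \cite{Shev}, shows that the probability of any interval differs from its Gaussian approximation by at most $2D/\sigma$. We claim that for $v\ge L$ and any $y$,
\begin{align}
\Pr(y\le Z\le y+v)&\le\min(1,v/\sigma),\label{e:win1}\\
\Pr(-L\le Z-\Ex Z\le v)&\ge\tfrac15\min(1,v/\sigma).\label{e:win2}
\end{align}
Both are trivial if $\sigma=0$. The first holds because $v/\sqrt{2\pi}+2D\le v$. The second follows from Chebyshev's inequality if $\sigma\le L/2$. Otherwise let $v'=\min(v,\sigma)\ge50D$. The standard normal density exceeds $0.24$ on $[0,1]$, so
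$$\Pr(0\le Z-\Ex Z\le v')\ge(0.24v'-2D)/\sigma\ge v'/(5\sigma).$$

Now let $Z$ be the log of the size of a block of $\cA^N$ drawn from the thermal distribution. Then
$$V_{\cA^N}(e^u)=e^{Na(p)}\,\Ex\bigl[e^{-(p-1)Z};\,Z\ge u\bigr].$$
For $p=1$, \eqref{e:upper} is immediate. For $p>1$, cut $[u,\infty)$ into intervals of length $w$. Since $(p-1)w\ge1$, the integrand on the $i$th interval is at most $e^{-(p-1)u-i}$, for $i=0,1,\ldots$. Summing \eqref{e:win1} gives \eqref{e:upper}.

For \eqref{e:lower}, use the same identity for $\cB^m$ and keep only the range $-L\le Z-mb'(p)\le w$. There the integrand is at least $e^{-(p-1)u-1}$, and \eqref{e:win2} applies, with $5e<14$. For $p=1$, take $v=\max(L,\sigma)$ instead of $w$.
\end{proof}

The finest estimate is Petrov's uniform version \cite[Thm.~1]{Petrov} of the theorem of Bahadur and Ranga Rao \cite{BR}. Let $X_1,X_2,\ldots$ be i.i.d., bounded, and non-lattice, and let $\Lambda(h)=\log\Ex e^{hX_1}$. The theorem says that
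$$\Pr\bigl(X_1+\cdots+X_n\ge n\Lambda'(h)\bigr)\sim
\frac{e^{n(\Lambda(h)-h\Lambda'(h))}}{h\sqrt{2\pi n\Lambda''(h)}},$$
uniformly for $h$ in compact subsets of $(0,\infty)$. Apply it to the log of the block size, first under the uniform distribution with $h=p$, and then under the size-biased distribution with $h=p-1$. If $\cB$ is non-lattice and $\log x=mb'(p)$, we obtain
\begin{equation}\label{e:petrov}
U_{\cB^m}(x)\sim\frac{e^{mb(p)}x^{-p}}{p\sqrt{2\pi mb''(p)}},\qquad
V_{\cB^m}(x)\sim\frac{e^{mb(p)}x^{1-p}}{(p-1)\sqrt{2\pi mb''(p)}},
\end{equation}
uniformly for $p$ in compact subsets of $(1,\infty)$. The same holds for a non-lattice $\cA$. Note that, by convexity, this value of $p$ minimizes $e^{mb(p)}x^{-p}$.

\subsection{Overhead}

The ratio $\omega_\cA/\omega_\cB$ can be large when the thermal variance of $\cB$ is much larger than that of $\cA$. The following lemma shows that the gap $g$ compensates for this, except near the critical point of a corner pair, where the term $\kappa\log N$ does.

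\begin{lemma}\label{l:key}
If $m=\lceil RN+\kappa\log N\rceil$, then
$$\frac{\omega_\cA}{\omega_\cB}\,e^{Na(p)-mb(p)}\le C$$
for all $N\ge1$ and all $p\ge1$.
\end{lemma}

\begin{proof}
We have $m\le CN$ and $e^{Na(p)-mb(p)}\le e^{-Ng(p)}N^{-\kappa b(p)}$. First consider any set of $p$ on which
\begin{equation}\label{e:var}
b''(p)\le C\bigl(a''(p)+g(p)\bigr).
\end{equation}
Since $w\ge1$, on this set
$$\frac{\omega_\cA}{\omega_\cB}=\frac{\max(1,\sqrt{mb''}/w)}{\max(1,\sqrt{Na''}/w)}\le C\bigl(1+\sqrt{Ng}\bigr).$$
The lemma follows there, because $(1+\sqrt y)e^{-y}$ is bounded for $y\ge0$.

We next show that \eqref{e:var} holds on some interval $[p_1,\infty)$. Write
$$a(p)=p\log\lambda_1+\log\nu_\cA+\tilde a(p),\qquad
b(p)=p\log\mu_1+\log\nu_\cB+\tilde b(p).$$
If $\cA$ is rectangular, then $\tilde a=a''=0$. Otherwise, let $\lambda'$ be its second largest block size. Then $\tilde a(p)$ and $a''(p)$ are both asymptotic to positive multiples of $(\lambda'/\lambda_1)^p$. The same is true for $\cB$. Thus $\tilde a\le Ca''$ and $b''\le C\tilde b$ for large $p$.

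The function $g-R\tilde b+\tilde a$ is affine. It is non-negative for large $p$, because $g\ge0$ and $\tilde a,\tilde b\to0$. Hence for large $p$,
$$b''\le C\tilde b\le\frac CR(g+\tilde a),$$
which gives \eqref{e:var}.

On $[1,p_1]$, compactness gives \eqref{e:var} if $\cA$ is not rectangular or if $g$ has no zero there. The inequality is trivial if $\cB$ is rectangular. In the remaining case $\cA$ is rectangular, $\cB$ is not, and $g$ vanishes at some $p_0\in[1,p_1]$. Here $g''=Rb''\ge c$ on $[1,p_1]$, and $p_0$ is a minimum of $g$. Therefore
$$g(p)\ge c(p-p_0)^2,\qquad\frac{\omega_\cA}{\omega_\cB}\le1+C(p-1)\sqrt N.$$
If $p_0=1$, the product $(1+C(p-1)\sqrt N)e^{-cN(p-1)^2}$ is bounded. If $p_0>1$, we have a corner pair with $p_0=p_*$ and $\kappa b(p_*)=\frac12$. The quantity in the lemma is then at most
$$CN^{\kappa(b(p_*)-b(p))}e^{-cN(p-p_*)^2}\le
C\exp\bigl(C|p-p_*|\log N-cN(p-p_*)^2\bigr).$$
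The exponent is $O((\log N)^2/N)$ at its maximum, so this too is bounded.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{th:main}]
Let $m=\lceil RN+\kappa\log N\rceil$. We claim that there is a constant $M$, independent of $N$, such that
\begin{equation}\label{e:compare}
V_{\cA^N}(x)\le MV_{\cB^m}(x/M)\qquad\text{for all }x\ge1.
\end{equation}
We may assume that $x=e^u\le\lambda_1^N\le\mu_1^m$. If $u\le mb'(1)+L$, then \eqref{e:lower} at $p=1$ gives
$$V_{\cA^N}(x)\le e^{Na(1)}\le e^{mb(1)}\le14V_{\cB^m}(xe^{-2L}).$$
Otherwise $mb'(1)<u-L<m\log\mu_1$, so $u=mb'(p)+L$ for some $p>1$. Lemmas~\ref{l:tail} and~\ref{l:key} then give $V_{\cA^N}(x)\le CV_{\cB^m}(xe^{-2L})$. This proves \eqref{e:compare}.

Choose $K$ with $\mu_1^K\ge2M$. The memory $\cB^{m+K}$ has $\cB^m\otimes\cM_{\mu_1^K}$ as a summand, so
$$V_{\cB^{m+K}}(x)\ge\mu_1^KV_{\cB^m}(x/\mu_1^K)\ge2MV_{\cB^m}(x/M)\ge2V_{\cA^N}(x).$$
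By Lemma~\ref{l:pack}, $m_\eps(N)\le m(N)\le m+K$.
\end{proof}

The lower bounds are proved in Section~\ref{s:squeeze}.

\subsection{The constant term}

The factor of $2$ in Lemma~\ref{l:pack} is now too costly at the critical scale. In case (c) we avoid it by giving each large item its own bin.

\begin{proof}[Proof of Theorem~\ref{th:const}]
Write $m=RN+\kappa\log N+k$ and fix $\delta>0$. We must show, for large $N$, that $\cA^N\injects\cB^m$ if $k\ge\gamma+\delta$ and that there is no embedding if $k\le\gamma-\delta$. Embeddability is monotone in $m$, so we may assume that $k$ is bounded. In cases (a) and (b) the negative statement follows from $m(N)\ge RN$.

\emph{Case (a).} Let $k\ge\delta$, and fix $s$ with $a'(1)<s<Rb'(1)$. We check \eqref{e:greedy}. Let $Z$ be the log of the size of a size-biased block of $\cB^m$, so that $Z/N\to Rb'(1)$ in probability. For $x\le e^{Ns}$, the right side of \eqref{e:greedy} is at least
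$$e^{mb(1)}\,\Ex\max(0,1-e^{Ns-Z})=(1-o(1))e^{mb(1)}.$$
For large $N$ this exceeds $e^{Na(1)}$, the total volume of $\cA^N$.

For $e^{Ns}<x\le\lambda_1^N$, let $p=p(x)$, and fix $p_1>1$ with $a'(p_1)<s$. Use \eqref{e:coarse} at $p$ and \eqref{e:chernoff} at $\max(p,p_1)$. By the convexity of $a$,
$$\log\frac{V_{\cB^m}(x)}{V_{\cA^N}(x)}\ge
N\Bigl[g(p)+\max(0,p_1-p)\bigl(s-a'(p_1)\bigr)\Bigr]-C\log(m+1).$$
The bracket is continuous and positive on $[1,\infty)$, and it tends to infinity because $\infty\notin P$. So the volume ratio exceeds $2$ for large $N$, and Lemma~\ref{l:pack} applies.

\emph{Case (b).} Here $g>0$ and $g(p)\to R\log\nu_\cB-\log\nu_\cA>0$, so $g\ge c$. Let $m=\lceil RN\rceil$. By \eqref{e:chernoff} and \eqref{e:coarse},
$$V_{\cB^m}(x)\ge(m+1)^{-C}e^{cN}V_{\cA^N}(x)\qquad(1\le x<\mu_1^m).$$
Both volumes are left-continuous in $x$, so this also holds at $x=\mu_1^m$. Since $\lambda_1^N\le\mu_1^m$, Lemma~\ref{l:pack} gives an embedding for large $N$.

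\emph{Case (c), necessity.} Let $p\in P$. Then $a(p)=Rb(p)$, $a'(p)=Rb'(p)$, and $a''(p)\le Rb''(p)$; in particular $\gamma\ge0$. Take $\log x=Na'(p)$. The solution $p_N$ of $mb'(p_N)=\log x$ tends to $p$. By \eqref{e:petrov} and the minimizing property of $p_N$,
$$\frac{V_{\cB^m}(x)}{V_{\cA^N}(x)}\le(1+o(1))\,e^{kb(p)}\sqrt{\frac{a''(p)}{Rb''(p)}}.$$
An embedding requires the left side to be at least $1$. Choosing the $p$ that attains $\gamma$ gives $k\ge\gamma-o(1)$.

\emph{Case (c), sufficiency.} Let $k\ge\gamma+\delta$. Fix $p_0$ with $1<p_0<\min P$, and put $y=e^{mb'(p_0)}$. Call a bin \emph{large} if its size is at least $y$, and an item \emph{large} if its size is at least $y/K_0$. The others are \emph{small}.

Let $x<y/K_0$. For large $N$, the bound \eqref{e:coarse} at $x$ uses only small bins. Moreover $p(x)\in[1,p_0]$, where $g\ge c$. Comparing with \eqref{e:chernoff}, the small bins of size at least $x$ have volume at least $2V_{\cA^N}(x)$ for large $N$. By Lemma~\ref{l:pack}, the small items fit in the small bins.

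We put the large items into the large bins one to one, in order of size. This is possible provided that
\begin{equation}\label{e:match}
U_{\cA^N}(y/K_0)\le U_{\cB^m}(y),\qquad
U_{\cA^N}(x)\le U_{\cB^m}(x)\quad(y\le x\le\lambda_1^N).
\end{equation}
The first inequality holds for large $N$ by \eqref{e:chernoff} and \eqref{e:petrov} at $p_0$, since $g(p_0)>0$.

Suppose that the second fails at $x=x_N$ for infinitely many $N$, and let $p_N=p(x_N)\ge p_0$. These numbers are bounded, because $b'(p_N)\le(\log\lambda_1)/R<\log\mu_1$. Pass to a subsequence on which $p_N\to p$. By \eqref{e:chernoff} and \eqref{e:petrov}, the failure implies that $Ng(p_N)=O(\log N)$. Hence $p\in P$, and $(\log x_N)/N\to Rb'(p)=a'(p)$. It follows that $\log x_N=Na'(r_N)$ with $r_N\to p$.

Apply \eqref{e:petrov} to $\cB^m$ at $p_N$ and to $\cA^N$ at $r_N$. The minimizing property of $r_N$ gives
$$\frac{U_{\cB^m}(x_N)}{U_{\cA^N}(x_N)}\ge(1-o(1))\,e^{Ng(p_N)+kb(p)}\sqrt{\frac{a''(p)}{Rb''(p)}}
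\ge(1-o(1))\,e^{\delta b(p)}.$$
This is eventually greater than $1$, a contradiction. So \eqref{e:match} holds for large $N$.

\emph{Case (d).} Write $p=p_*$. The memory $\cA^N$ has $d=e^{Na(p)}\ell^{-p}$ blocks of size $\ell=\lambda_1^N$. A bin of size $y$ holds exactly $\lfloor y/\ell\rfloor$ of them (compare \cite[Sec.~4.1]{SS}). Thus an embedding exists if and only if
$$\sum_{i\ge1}U_{\cB^m}(i\ell)\ge d.$$
Since $\log\ell=Na'(p)=RNb'(p)$, for each fixed $i$ we have $\log(i\ell)-mb'(p)=O(\log N)$. Hence $p(i\ell)=p+O((\log N)/N)$. Replacing $p(i\ell)$ by $p$ changes the exponent in \eqref{e:petrov} by $O((\log N)^2/N)$, so
$$U_{\cB^m}(i\ell)\sim\frac{e^{mb(p)}(i\ell)^{-p}}{p\sqrt{2\pi mb''(p)}}.$$
By \eqref{e:upper}, $U_{\cB^m}(i\ell)\le Cm^{-1/2}e^{mb(p)}(i\ell)^{-p}$ for all $i$. Dominated convergence and $\kappa b(p)=\frac12$ now give
$$\frac1d\sum_{i\ge1}U_{\cB^m}(i\ell)\sim\frac{\zeta(p)\,e^{kb(p)}}{p\sqrt{2\pi Rb''(p)}}=e^{(k-\gamma)b(p)}.$$
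This proves both directions.
\end{proof}

\section{Fidelity}
\label{s:fidelity}

\subsection{Squeezing}
\label{s:squeeze}

The H\"older inequalities in \cite[Thm.~4.1]{K} and \cite{DFGR} test a code on maximally entangled states and then use the Cauchy--Schwarz inequality. We use the same test, but we also keep track of ranks. The result is that every code is bounded by a fractional packing, in which an item may be cut at a cost in fidelity.

\begin{lemma}\label{l:transport}
If a code for $\cA$ in $\cB$ has fidelity $F$, then there are numbers $\pi_{kj}\ge0$ with
$$\sum_j\pi_{kj}\le\lambda_k,\qquad\sum_k\pi_{kj}\le\mu_j,$$
such that for every $k$,
\begin{equation}\label{e:transport}
F\le\frac1{\lambda_k^2}\sum_j\pi_{kj}\min(\lambda_k,\mu_j).
\end{equation}
\end{lemma}

\begin{proof}
Let $X_{kji}:\C^{\lambda_k}\to\C^{\mu_j}$ and $Y_{kjl}:\C^{\mu_j}\to\C^{\lambda_k}$ be Kraus operators of $\cE$ and $\cD$. They satisfy
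$$\sum_{j,i}X_{kji}^*X_{kji}=I_{\lambda_k},\qquad\sum_{k,l}Y_{kjl}^*Y_{kjl}=I_{\mu_j}.$$
Put
$$x_{kj}=\sum_i\Tr X_{kji}^*X_{kji},\qquad y_{kj}=\sum_l\Tr Y_{kjl}^*Y_{kjl},\qquad
\pi_{kj}=\min(x_{kj},y_{kj}).$$
Then $\sum_jx_{kj}=\lambda_k$ and $\sum_ky_{kj}=\mu_j$, which gives the two constraints.

Apply the code to half of a maximally entangled state on block $k$. The overlap of the output with the input is
$$f_k=\frac1{\lambda_k^2}\sum_{j,i,l}|\Tr Y_{kjl}X_{kji}|^2.$$
Their trace distance is at least $1-f_k$, so $F\le f_k$.

A square matrix $T$ of rank at most $n$ satisfies $|\Tr T|^2\le n\Tr T^*T$. Fix $k$ and $j$, and let $n=\min(\lambda_k,\mu_j)$. Taking $T=Y_{kjl}X_{kji}$ and using $\sum_lY_{kjl}^*Y_{kjl}\le I$ gives
$$\sum_{i,l}|\Tr Y_{kjl}X_{kji}|^2\le nx_{kj}.$$
Taking $T=X_{kji}Y_{kjl}$, which has the same trace, and using $\sum_iX_{kji}^*X_{kji}\le I$ bounds the same sum by $ny_{kj}$. So the sum is at most $n\pi_{kj}$.
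\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{th:fid}]
Multiply \eqref{e:transport} by $\lambda_k^p$ and sum over $k$:
$$F\|\lambda\|_p^p\le\sum_{k,j}\pi_{kj}\lambda_k^{p-2}\min(\lambda_k,\mu_j).$$
If $1\le p\le2$, then $\min(\lambda_k,\mu_j)\le\lambda_k^{2-p}\mu_j^{p-1}$. The right side is then at most $\|\mu\|_p^p$, as required. If $2<p<\infty$, H\"older's inequality bounds the right side by
$$\Bigl(\sum_{k,j}\pi_{kj}\lambda_k^{p-1}\Bigr)^{\frac{p-2}{p-1}}
\Bigl(\sum_{k,j}\pi_{kj}\mu_j^{p-1}\Bigr)^{\frac1{p-1}}
\le\|\lambda\|_p^{p-q}\|\mu\|_p^q.$$
Thus $F\le(\|\mu\|_p/\|\lambda\|_p)^q$. The case $p=\infty$ follows by continuity.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{th:main}]
Suppose that $F(\cA^N,\cB^m)\ge1-\eps$. The inequality just proved, or \eqref{e:old}, applied at a point of $P$ gives $m\ge RN-O(1)$. This settles the case $\kappa=0$.

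For a corner pair, write $p=p_*$, and let $\cA^N$ have $d$ blocks of size $\ell$. Put $\theta=(1-\eps)/2$. Average \eqref{e:transport} over the $d$ blocks, and separate the bins smaller than $\theta\ell$ from the rest. We obtain
$$2\theta\le\theta+\frac{V_{\cB^m}(\theta\ell)}{d\ell}.$$
By \eqref{e:upper}, with $p>1$ fixed and $b''(p)>0$,
$$\theta d\ell\le Cm^{-1/2}e^{mb(p)}(\theta\ell)^{1-p}.$$
Since $d\ell^p=e^{Na(p)}=e^{RNb(p)}$, this says that
$$(m-RN)b(p)\ge\tfrac12\log m-O(1).$$
As $m\ge RN-O(1)$, we conclude that $m(N)\ge m_\eps(N)\ge RN+\kappa\log N-O(1)$.
\end{proof}

\subsection{Guessing}

To attain $\Psi$ we discard both coherence and classical information, and let the decoder guess. Say that a code has \emph{success probability} $s$ if $\cD\cE-s\cdot\id$ is completely positive. Then $\cD\cE$ is a mixture that gives weight $s$ to the identity, so the fidelity is at least $s$.

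\begin{lemma}\label{l:rect}
A memory with $d$ blocks of size $\ell$ can be stored in a memory with $d'$ blocks of size $\ell'$ with success probability
$$\frac18\min\Bigl(1,\frac{\ell'}\ell\Bigr)\min\Bigl(1,\frac{d'\ell'}{d\ell}\Bigr).$$
\end{lemma}

\begin{proof}
Let $z=\min(\ell,\ell')$. Cut each source block into $n=\lceil\ell/\ell'\rceil$ orthogonal pieces of dimension at most $z$. The target contains $h=d'\lfloor\ell'/z\rfloor$ orthogonal slots of dimension $z$. Assign pieces to slots, with at most $n'=\lceil dn/h\rceil$ pieces per slot. Whether $\ell\le\ell'$ or $\ell>\ell'$, we have $dn/h\le2d\ell/(d'\ell')$. Hence
$$n\le2\max(1,\ell/\ell'),\qquad n'\le4\max\bigl(1,d\ell/(d'\ell')\bigr).$$

The encoder measures which piece the input lies in and maps that piece isometrically into its slot. The decoder measures the slot, guesses uniformly among the pieces assigned to it, and inverts the corresponding isometry. It acts arbitrarily on unused subspaces.

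In the completely positive order, $\cD\cE$ dominates $1/n'$ times the pinching onto the pieces. That pinching is the average of conjugations by the $n$ powers of a unitary that acts on the pieces of each block by distinct $n$th roots of unity. It therefore dominates $\id/n$; this is the pinching inequality \cite{Hayashi}. So the success probability is at least $1/(nn')$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{th:fid}]
Sorting blocks by type writes $\cA^N$ as a direct sum of at most $(N+1)^C$ rectangular memories. The encoder can measure the type and the decoder can guess it, at the cost of a factor $(N+1)^{-C}$ in success probability. So it suffices to store one summand, with $d$ blocks of size $\ell$, say. This summand satisfies
\begin{equation}\label{e:summand}
\ell d^{1/p}\le\|\lambda\|_p^N\qquad(1\le p\le\infty).
\end{equation}

For a distribution $Q$ on the blocks of $\cB$ and $\alpha,\beta\in[0,1]$, put
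$$G(Q,\alpha,\beta)=\alpha\bigl(mS(Q)-\log\ell\bigr)+\beta\bigl(mS(Q)+mH(Q)-\log(d\ell)\bigr).$$
By Lemmas~\ref{l:types} and~\ref{l:rect}, the summand can be stored in $\cB^m$ with success probability at least
$$\tfrac18(m+1)^{-C}\exp\Bigl(\max_Q\min_{\alpha,\beta}G\Bigr).$$
The function $G$ is continuous, concave in $Q$, and linear in $(\alpha,\beta)$, and both domains are compact and convex. The minimax theorem therefore lets us exchange the maximum and the minimum.

If $\alpha=\beta=0$, then $G=0$. Otherwise let $p=(\alpha+\beta)/\beta$, so that $q=(\alpha+\beta)/\alpha$ and $\alpha+\beta\le\min(p,q)$. By \eqref{e:gibbs} and \eqref{e:summand},
$$\max_QG=(\alpha+\beta)\log\frac{\|\mu\|_p^m}{\ell d^{1/p}}
\ge(\alpha+\beta)\log\frac{\|\mu\|_p^m}{\|\lambda\|_p^N}
\ge\min\{0,\log\Psi(\cA^N,\cB^m)\}.$$
This proves the lower bound. The formula for the exponent follows from the two bounds, and it is positive for $r<R$ by the definition of $R$.
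\end{proof}

\section{Discussion}

Theorems~\ref{th:main} and~\ref{th:fid} are unchanged if the encoder and decoder share randomness. Our codes do not use it. In the other direction, each overlap $f_k$ is linear in the choice of code, so Lemma~\ref{l:transport} extends to mixtures by averaging the numbers $\pi_{kj}$. Shared entanglement is different, since then only the $2$-norm matters \cite{DFGR}.

The logarithmic term has a simple source. At a critical $p$ in $(1,\infty)$, the logarithms of the relevant block sizes of $\cB^m$ are spread over a range of order $\sqrt N$. If those of $\cA^N$ are also spread out, items and bins can be matched throughout that range. If $\cA$ is rectangular, all items have one size, and only a fraction of order $1/\sqrt N$ of the thermal weight of $\cB^m$ lies near it. The $\kappa\log N$ extra copies make up that factor.

We have not determined the bounded term in every case. When the block sizes of a memory lie in a geometric progression, the bins cannot match the items as finely as in \eqref{e:match}. We expect $\gamma$ to be replaced by an oscillating quantity that solves a fractional bin packing problem. The packing of partitions into powers of one integer, studied by Kim and Lee \cite{KL}, may be the place to start. We also do not know how the bounded term of $m_\eps(N)$ depends on $\eps$, or the exact power of $N$ that multiplies $\Psi$ in Theorem~\ref{th:fid}.

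\end{document}
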